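\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\tr}{\triangleright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}

\begin{document}

\title{A Short Proof of the Existence of Two-Dimensional Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gc=(\partial\colon E\to G,\tr)$ be a Lie crossed module. Faria Martins and Picken proved that a categorical connection $(\omega,m)$ on a principal $G$-bundle over $M$ determines a smooth morphism $\Pc_2(M,*)\to\Cc(\Gc)$ of categorical groups. We give a short, self-contained proof of their theorem. Along a family of loops which sweeps out no volume, $\omega$ lifts to an ordinary connection with structure group $E$ and curvature $m$. At the end points of the loops this connection is flat, so it has a primitive. Invariance under rank-2 homotopy and compatibility with the tensor product both follow by evaluating a primitive at the corners of a square. We also show, without handle decompositions, that composition in $\Pc_2(M,*)$ is well defined.
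\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification} {\it 53C29 (primary); 53C08 (secondary)}

\tableofcontents

\section*{Introduction}

A connection assigns a group element to each thin homotopy class of loops \cite{CP}. Higher gauge theory, as developed by Baez and Schreiber \cite{BS}, asks for a similar assignment on homotopies between loops, with a crossed module $\Gc=(\partial\colon E\to G,\tr)$ in place of the group. Faria Martins and Picken \cite[Thm.~39]{FMP} constructed one from a connection $\omega$ on a principal $G$-bundle and an equivariant horizontal 2-form $m$ such that $\partial(m)$ is the curvature of $\omega$. The element of $E$ attached to a surface is easy to write down. The work lies in showing that it is unchanged by homotopies of rank at most 2, and that it behaves correctly when surfaces are placed side by side.

In this article we reprove that result in full (Thm.~\ref{main}), for the same functor and an arbitrary Lie crossed module. The idea is to integrate $m$ only part of the way along the loops of a family. This gives a 1-form $a_t$, depending on the time $t$ at which we stop, and $\partial(a_t)$ is the pull-back of $\omega$. The covariant derivative with respect to $\omega$ is therefore the covariant derivative with respect to $a_t$ itself. When the family sweeps out no volume, it follows in one line, equation (\ref{key}), that $m$ and the curvature of $a_t$ have the same time derivative. Hence they agree, and $a_1$ is flat. We apply this once to a rank-2 homotopy, and once to the family obtained by deforming the two halves of a concatenated loop independently. These two applications give the two difficult properties.

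There are several earlier proofs, global or local. In \cite{FMP} the surface holonomy is differentiated along an arbitrary homotopy, and the resulting iterated integrals are rearranged into an integral of the 2-curvature; the tensor product is treated by a separate comparison of differential equations. Baez and Schreiber \cite{BS} compute the curvature of a connection on path space, and the flatness of $a_1$ is an instance of their formula. Schreiber and Waldorf \cite{SW} and Voorhaar \cite{V} use the composition laws to obtain a non-abelian Stokes theorem for cubes, and deduce thin invariance from it. Yekutieli \cite{Y} proves such a theorem through estimates for products of exponentials. The proof closest to ours is that of Li \cite{Li}, who uses the same lifts to the bundle and reduces the three-dimensional Stokes theorem to the two-dimensional one on the square of parameters. The argument below needs no non-abelian Stokes formula, iterated integral or estimate, and the tensor product requires no further differentiation.

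The form $a_t$ also has a history. It is a special case of the gauge parameter in the higher Poincar\'e lemma of Demessie and S\"amann, which extends an argument of Voronov \cite{Vor}, and Lemma~\ref{potential} is a special case of their homotopy formulae \cite[Props.~3.1 and 3.2]{DS}. We prove it directly, since along a horizontal lift almost every term of those formulae is absent. Related gauge transformations appear in \cite{Ga,BL}, and Meinrenken \cite{Me} trivialises transitive Lie algebroids along a homotopy in the same spirit. Our contribution is to base the whole existence theorem on this one identity. Apart from it, the proof uses only ordinary differential equations in Lie groups and the formulae of Cartan calculus.

In the appendix we shorten the proof that composition in $\Pc_2(M,*)$ is well defined. This is needed to make sense of the source category, and is independent of the rest of the article.

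\section{Preliminaries}

We write $I=[0,1]$. A smooth map has {\it rank at most $k$} if its differential has rank at most $k$ at every point. All Lie groups are finite-dimensional.

\subsection{Results and notation from the theory of connections}

\subsubsection{Curvature and parallel transport}

For 1-forms $a,b$ with values in a Lie algebra, put
$$[a\wedge b](v,w)=[a(v),b(w)]-[a(w),b(v)],\qquad \curv(a)=da+\tfrac12[a\wedge a].$$
Note that $[a\wedge b]=[b\wedge a]$. We call $a$ {\it flat} if $\curv(a)=0$. If $h$ is a smooth map into a Lie group, $h^{-1}dh$ denotes the pull-back of the left-invariant Maurer--Cartan form. It is flat, and we call $h$ a {\it primitive} of it. On $I$ every Lie algebra valued 1-form has a primitive. This is unique up to left multiplication by a constant and, once its initial value is fixed, it depends smoothly on parameters.

Let $\pi\colon P\to M$ be a principal $G$-bundle, and let $\xi^\#$ be the vertical vector field generated by $\xi\in\fg$. A form on $P$ is {\it horizontal} if it vanishes whenever one of its arguments is vertical. Its value at a point then depends only on the projections of its arguments to $M$. A connection $\omega$ on $P$ satisfies $\omega(\xi^\#)=\xi$ and has curvature $\Omega=\curv(\omega)$. A path in $M$ has a unique horizontal lift with a given initial point. These lifts commute with the right action of $G$ and depend smoothly on parameters. See \cite[Ch.~II]{KN} for all of this.

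\subsubsection{Flat forms on the square}

We include the proof of the following classical fact.

\begin{Lemma}\label{flat}
Let $E$ be a Lie group with Lie algebra $\fe$. Every flat $\fe$-valued 1-form $\alpha=\alpha_s\,ds+\alpha_x\,dx$ on $I^2$ has a primitive $h\colon I^2\to E$.
\end{Lemma}
\begin{Proof}
Define $h$ by solving $h^{-1}dh=\alpha$ first along the side $s=0$, and then along each line on which $x$ is constant. Thus $h^{-1}dh=\alpha+\eta\,dx$, where $\eta(0,x)=0$. Since $h^{-1}dh$ and $\alpha$ are both flat, $\frac{\partial\eta}{\partial s}+[\alpha_s,\eta]=0$. Hence $\eta=0$.
\end{Proof}

\subsection{Crossed modules and categorical groups}

\begin{Definition}[Lie crossed module]
A Lie crossed module $\Gc=(\partial\colon E\to G,\tr)$ consists of a morphism $\partial$ of Lie groups and a smooth left action $\tr$ of $G$ on $E$ by automorphisms, with $\partial(X\tr e)=X\partial(e)X^{-1}$ and $\partial(e)\tr e'=ee'e^{-1}$ for $X\in G$ and $e,e'\in E$.
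\end{Definition}

We use the same symbols for the induced maps on the Lie algebras $\fe$ and $\fg$. Differentiating the second axiom gives
\begin{equation}\label{peiffer}
\partial(\zeta)\tr\zeta'=[\zeta,\zeta'],\qquad \zeta,\zeta'\in\fe .
\end{equation}

The categorical group $\Cc(\Gc)$ has $G$ as its group of objects, and a morphism $(X,e)\colon X\to\partial(e)^{-1}X$ for each $X\in G$ and $e\in E$. The morphism $(X,e)$ followed by $(\partial(e)^{-1}X,e')$ is $(X,ee')$. The tensor product is
\begin{equation}\label{tensor}
(X,e)\otimes(X',e')=\big(XX',\,(X\tr e')\,e\big).
\end{equation}

\subsection{The thin fundamental categorical group}\label{thin}

Let $(M,*)$ be a based smooth manifold. We recall the definitions of \cite{FMP}; only paths based at $*$ are needed. Say that a smooth map $I^n\to M$ is {\it sitting} if, near each face of the cube, it is independent of the coordinate normal to that face.

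\begin{Definition}[Paths and thin homotopies]
A 1-path $\gamma(t)$, a 2-path $\Gamma(t,s)=\gamma_s(t)$ and a 3-path $J(t,s,x)=\Gamma^x(t,s)$ are sitting maps from $I$, $I^2$ and $I^3$ to $M$ which send the faces $t=0$ and $t=1$ to $*$. A 3-path is also required to have rank at most 1 when restricted to either of the faces $s=0$ and $s=1$.

A 2-path of rank at most 1 is a rank-1 homotopy from $\gamma_0$ to $\gamma_1$. A 3-path of rank at most 2 is a rank-2 homotopy from $\Gamma^0$ to $\Gamma^1$.
\end{Definition}

Concatenation in $t$ is written $\gamma\gamma'$ for 1-paths and $\Gamma\circ_h\Gamma'$ for 2-paths. Concatenation in $s$ is written $\Gamma\circ_v\Gamma'$. In each case the left factor is traversed first.

The objects of the categorical group $\Pc_2(M,*)$ are the rank-1 homotopy classes $[\gamma]$, and its morphisms are the rank-2 homotopy classes $[\Gamma]\colon[\gamma_0]\to[\gamma_1]$. The tensor product is concatenation in $t$. The identity of $[\gamma]$ is the class of $(t,s)\mapsto\gamma(t)$. If $[\gamma_1]=[\gamma'_0]$, then $[\Gamma]$ followed by $[\Gamma']$ is
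\begin{equation}\label{comp}
[(\Gamma\circ_v H)\circ_v\Gamma'],
\end{equation}
where $H$ is any rank-1 homotopy from $\gamma_1$ to $\gamma'_0$. The only delicate point in this definition is that (\ref{comp}) is independent of the choices; see Corollary~\ref{welldef}.

\section{Two-dimensional holonomies}

Fix a Lie crossed module $\Gc=(\partial\colon E\to G,\tr)$, a based manifold $(M,*)$ and a principal $G$-bundle $\pi\colon P\to M$.

\subsection{Categorical connections}

\begin{Definition}[Categorical connection]
A $\Gc$-categorical connection on $P$ is a pair $(\omega,m)$, where $\omega$ is a connection and $m$ is a horizontal $\fe$-valued 2-form on $P$, such that $R_g^*m=g^{-1}\tr m$ for all $g\in G$, and $\partial(m)=\Omega$.
\end{Definition}

We write $\wedge^\tr$ for the wedge product formed with the pairing $\tr\colon\fg\times\fe\to\fe$. The {\it 2-curvature} of $(\omega,m)$ is the 3-form $\Mc=dm+\omega\wedge^\tr m$.

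\begin{Lemma}\label{rank}
Let $f$ be a smooth map into $P$. If $\pi\circ f$ has rank at most 1 then $f^*m=0$. If $\pi\circ f$ has rank at most 2 then $f^*\Mc=0$.
\end{Lemma}
\begin{Proof}
Let $\xi\in\fg$. Since $m$ is horizontal and equivariant, Cartan's formula gives $\iota_{\xi^\#}dm=\mathcal{L}_{\xi^\#}m=-\xi\tr m$, whereas $\iota_{\xi^\#}(\omega\wedge^\tr m)=\xi\tr m$. So $\Mc$ is horizontal too. A horizontal form vanishes on vectors whose projections to $M$ are linearly dependent.
\end{Proof}

\subsection{Categorical holonomy}

\begin{Definition}[Categorical holonomy]
A categorical holonomy is a strict monoidal functor $F\colon\Pc_2(M,*)\to\Cc(\Gc)$ which is smooth, in the sense that $s\mapsto F([\gamma_s])$ is smooth for every 2-path $\Gamma$, and $x\mapsto F([\Gamma^x])$ is smooth for every 3-path $J$.
\end{Definition}

\subsection{The holonomy of a categorical connection}

This subsection contains the proof of the following result.

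\begin{Theorem}[Faria Martins--Picken]\label{main}
A $\Gc$-categorical connection $(\omega,m)$ on $P$ and a point $u\in\pi^{-1}(*)$ determine a categorical holonomy
$$F_{(\omega,m,u)}\colon\Pc_2(M,*)\to\Cc(\Gc),$$
given by formula (\ref{F}) below.
\end{Theorem}

\subsubsection{Defining the functor}

For a smooth loop $\gamma$ at $*$, define $g_\gamma\in G$ by the condition that the horizontal lift of $\gamma$ starting at $u$ ends at $ug_\gamma$.

A {\it family of loops} over a cube $Y$ is a smooth map $\Phi\colon I\times Y\to M$ with $\Phi(0,y)=\Phi(1,y)=*$. Let $f\colon I\times Y\to P$ be the lift of $\Phi$ which is horizontal in the $t$ direction and has $f(0,y)=u$. Then $f(1,y)=ug(y)$, where $g(y)=g_{\Phi(\cdot,y)}$. As $f^*\omega$ has no $dt$ component, we can write
$$f^*\omega=A_t,\qquad f^*m=dt\wedge b_t+B_t,$$
where $A_t$, $b_t$ and $B_t$ are forms on $Y$ depending on $t$. The map $f(0,\cdot)$ is constant and $f(1,\cdot)=ug$ stays in one fibre, so
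\begin{equation}\label{ends}
A_0=0,\qquad A_1=g^{-1}dg,\qquad B_0=B_1=0.
\end{equation}
Define $\fe$-valued 1-forms on $Y$ by
$$a_t=\int_0^t b_\tau\,d\tau,\qquad \alpha_\Phi=a_1.$$
If we reparametrise the family by a smooth map $c\colon Y'\to Y$, then $f$ is reparametrised in the same way, so $\alpha_\Phi$ is replaced by $c^*\alpha_\Phi$.

For a family $\Gamma(t,s)=\gamma_s(t)$ over $I$, choose a primitive $h\colon I\to E$ of $\alpha_\Gamma$ and put $e_\Gamma=h(0)^{-1}h(1)$. This does not depend on the primitive. By Lemma~\ref{rank},
\begin{equation}\label{trivial}
e_\Gamma=1\quad\text{whenever $\Gamma$ has rank at most 1.}
\end{equation}
We define $F=F_{(\omega,m,u)}$ by
\begin{equation}\label{F}
F([\gamma])=g_\gamma^{-1},\qquad F([\Gamma])=\big(g_{\gamma_0}^{-1},\,e_\Gamma\big).
\end{equation}
Written out, the equation for $h$ is $\frac{dh}{ds}=h\int_0^1 m\big(\frac{\partial f}{\partial t},\frac{\partial f}{\partial s}\big)\,dt$. Since $m$ is horizontal, this is the equation used in \cite[2.4.1]{FMP}, and $F$ is the assignment considered there.

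\subsubsection{The 2-form as an ordinary curvature}

\begin{Lemma}\label{potential}
For every family of loops $\Phi$ we have $A_t=\partial(a_t)$. If $\Phi$ has rank at most 2, then also $B_t=\curv(a_t)$.
\end{Lemma}
\begin{Proof}
All four forms vanish at $t=0$, so it is enough to compare their $t$-derivatives, which we denote by a dot. Below, $d$ is the exterior derivative on $Y$.

The $dt$ component of the equation $f^*\Omega=\partial(f^*m)$ is $\dot A=\partial(b)=\partial(\dot a)$. This proves the first statement.

The $dt$ component of $f^*\Mc$ is $\dot B-db-A\wedge^\tr b$. If $\Phi$ has rank at most 2, it vanishes by Lemma~\ref{rank}. Substituting $b=\dot a$ and $A=\partial(a)$, and using (\ref{peiffer}), we get
\begin{equation}\label{key}
\dot B=d\dot a+[a\wedge\dot a]=\frac{d}{dt}\Big(da+\tfrac12[a\wedge a]\Big),
\end{equation}
which proves the second.
\end{Proof}

\begin{Corollary}\label{square}
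Let $\Phi$ be a family of loops over $I^2$ of rank at most 2. There is a map $h\colon I^2\to E$ such that, for every smooth path $c\colon I\to I^2$, the family $\Phi_c(t,s)=\Phi(t,c(s))$ satisfies
$$e_{\Phi_c}=h(c(0))^{-1}\,h(c(1)).$$
\end{Corollary}
\begin{Proof}
By Lemma~\ref{potential} and (\ref{ends}), $\curv(\alpha_\Phi)=B_1=0$. Let $h$ be a primitive of $\alpha_\Phi$, given by Lemma~\ref{flat}. Then $h\circ c$ is a primitive of $c^*\alpha_\Phi=\alpha_{\Phi_c}$.
\end{Proof}

\subsubsection{Verification of the axioms}

\claim{1} $F$ is well defined, and preserves sources and targets.

\begin{Proof}
Let $\Gamma$ be a 2-path and $h$ a primitive of $\alpha_\Gamma$. By Lemma~\ref{potential} and (\ref{ends}), both $s\mapsto g_{\gamma_s}$ and $s\mapsto\partial(h(s))$ are primitives of $\partial(\alpha_\Gamma)$. Therefore
$$g_{\gamma_0}^{-1}g_{\gamma_1}=\partial(e_\Gamma).$$
This says that $(g_{\gamma_0}^{-1},e_\Gamma)$ is a morphism from $g_{\gamma_0}^{-1}$ to $g_{\gamma_1}^{-1}$. Together with (\ref{trivial}), it also shows that $g_\gamma$ depends only on $[\gamma]$.

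Now let $J$ be a rank-2 homotopy. Apply Corollary~\ref{square} to $J$, with coordinates $(s,x)$ on the square. The sides $s=0$ and $s=1$ give families of rank at most 1, so (\ref{trivial}) yields $h(0,0)=h(0,1)$ and $h(1,0)=h(1,1)$. Hence
$$e_{\Gamma^0}=h(0,0)^{-1}h(1,0)=h(0,1)^{-1}h(1,1)=e_{\Gamma^1}.$$
The source loops of $\Gamma^0$ and $\Gamma^1$ are rank-1 homotopic, so the first components in (\ref{F}) agree as well.
\end{Proof}

\claim{2} $F$ is a functor.

\begin{Proof}
If $h$ is a primitive of $\alpha_{\Gamma\circ_v\Gamma'}$, then $h(\frac s2)$ and $h(\frac{1+s}2)$ are primitives of $\alpha_\Gamma$ and $\alpha_{\Gamma'}$. Thus $e_{\Gamma\circ_v\Gamma'}=e_\Gamma e_{\Gamma'}$. By (\ref{trivial}), the rank-1 homotopy $H$ in (\ref{comp}) contributes the factor $1$, so $F$ preserves composition. It preserves identities by (\ref{trivial}) again.
\end{Proof}

\claim{3} $F$ is strict monoidal.

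\begin{Proof}
Let $\Gamma$ and $\Gamma'$ be 2-paths, with lifts $f$ and $f'$. Consider the family over $I^2$ given by
$$\Phi(t,s,x)=(\gamma_s\gamma'_x)(t).$$
It has rank at most 2, because on each half of the $t$-interval it depends on only two variables. Its lift is
$$f(2t,s)\ \text{ for } t\le\tfrac12,\qquad f'(2t-1,x)\,g_{\gamma_s}\ \text{ for } t\ge\tfrac12 .$$
At $t=1$ this shows that $g_{\gamma\gamma'}=g_{\gamma'}g_\gamma$. Also $g_*=1$, so $F$ is a group morphism on objects.

Let $h$ be the map given by Corollary~\ref{square} for $\Phi$. Along the side $s=0$, the first half of the lift does not move, and the second half is $f'$ translated by the constant $g_{\gamma_0}$. By the equivariance of $m$, the form $\alpha_\Phi$ restricts there to $g_{\gamma_0}^{-1}\tr\alpha_{\Gamma'}$. Since $G$ acts on $E$ by automorphisms,
$$h(0,0)^{-1}h(0,1)=g_{\gamma_0}^{-1}\tr e_{\Gamma'}.$$
Along the side $x=1$, the second half of the lift moves vertically and contributes nothing. So $\alpha_\Phi$ restricts there to $\alpha_\Gamma$, and
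$$h(0,1)^{-1}h(1,1)=e_\Gamma.$$
Along the diagonal the family is $\Gamma\circ_h\Gamma'$. Therefore
$$e_{\Gamma\circ_h\Gamma'}=h(0,0)^{-1}h(1,1)=\big(g_{\gamma_0}^{-1}\tr e_{\Gamma'}\big)\,e_\Gamma,$$
which is the rule (\ref{tensor}).
\end{Proof}

\claim{4} $F$ is smooth.

\begin{Proof}
For any family of loops, $f$, $g$ and $\alpha_\Phi$ are smooth. In particular $s\mapsto g_{\gamma_s}$ is smooth for every 2-path. For a 3-path $J$, both the holonomy of the source loop of $\Gamma^x$ and the form $\alpha_{\Gamma^x}$ depend smoothly on $x$. So does the primitive of $\alpha_{\Gamma^x}$ starting at $1$, and hence so does $e_{\Gamma^x}$.
\end{Proof}

Claims 1 to 4 together prove Theorem~\ref{main}.

\subsubsection{Homotopies which sweep out volume}

Although we did not need it, the variation formula of \cite[Thm.~42]{FMP}, for a fixed base point, follows from the same lines. Let $J$ be any 3-path, and write $\alpha=\alpha_J$ and $\mu=\int_0^1 f^*\Mc\big(\frac{\partial}{\partial t},\frac{\partial}{\partial s},\frac{\partial}{\partial x}\big)\,dt$. Keeping the term $f^*\Mc$ in (\ref{key}) gives $\curv(\alpha)=-\mu\,ds\wedge dx$. The equation in the proof of Lemma~\ref{flat} then becomes $\frac{\partial\eta}{\partial s}+[\alpha_s,\eta]=\mu$. The Bianchi identity gives $\partial(\mu)=0$, so $\mu$ is central by (\ref{peiffer}), and $\eta=\int_0^s\mu\,ds'$. Since $\alpha_x=0$ on the sides $s=0$ and $s=1$, we conclude that
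$$e_{\Gamma^x}^{-1}\,\frac{d}{dx}e_{\Gamma^x}=\eta(1,x)=\int_0^1\mu\,ds .$$

\section{Appendix: Composition of 2-tracks}

We prove that the class (\ref{comp}) is well defined. As in \cite{FMP}, the idea is to use Sard's theorem to find a neighbourhood of a rank-1 image whose universal cover is contractible. Here a cubical grid takes the place of the handle decompositions used there. Fix a smooth map $\lambda\colon I\to I$ equal to $0$ near $0$ and to $1$ near $1$.

\begin{Lemma}\label{fill}
Let $H$ and $H'$ be rank-1 homotopies with the same source loop and the same target loop. There is a rank-2 homotopy from $H$ to $H'$ which is independent of $x$ near the boundary of $I^2$.
\end{Lemma}
\begin{Proof}
We may assume that $M$ is connected. Embed it in $\R^N$, with $N\geq2$, and let $r\colon T\to M$ be the retraction of a tubular neighbourhood. Put $K=H(I^2)\cup H'(I^2)$. By Sard's theorem, the projection of $K$ to each coordinate plane has measure zero. Hence almost every translate of a cubical grid parallel to the axes has no face of codimension 2 meeting $K$. Choose such a grid, so fine that the closed cubes meeting $K$ lie in $T$. Let $U$ be the union of the interiors of these cubes and of the open facets common to two of them. Then $U$ is open and $K\subset U\subset T$.

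The set $U$ is covered by the open cubes and by the open double pyramids joining each of these facets to the centres of its two cubes. These sets are convex, and no three of them meet. An open cover of a paracompact space whose non-empty finite intersections are contractible has a nerve homotopy equivalent to the space \cite[Cor.~4G.3]{Ha}. So $U$ has the homotopy type of a graph, and the universal cover $p\colon\widetilde U\to U$ of the component containing $K$ is a contractible manifold. Homotopic smooth maps are smoothly homotopic, so there is a smooth map $\kappa\colon\widetilde U\times I\to\widetilde U$ with $\kappa(\cdot,0)$ the identity and $\kappa(\cdot,1)$ constant.

Being sitting, $H$ and $H'$ agree on a connected open collar $C$ of the boundary of $I^2$. Choose lifts $\widetilde H$ and $\widetilde H'$ to $\widetilde U$ which agree at one point of $C$, and hence on $C$. Let $\chi\colon I^2\to I$ be smooth, equal to $0$ near the boundary and to $1$ outside $C$. Put
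$$J(z,x)=(r\circ p\circ\kappa)\big(\widetilde H(z),\,\lambda(x)\chi(z)\big),\qquad z\in I^2,$$
and define $J'$ from $\widetilde H'$ in the same way. The first argument has rank at most 1 and the second is a scalar, so $J$ and $J'$ have rank at most 2. They are rank-2 homotopies starting at $H$ and $H'$, and are independent of $x$ near the boundary of $I^2$. They end at the same map, since $\widetilde H=\widetilde H'$ on $C$ and $\chi=1$ outside $C$. Now follow $J$ by the reverse of $J'$.
\end{Proof}

\begin{Corollary}\label{welldef}
The class (\ref{comp}) depends only on $[\Gamma]$ and $[\Gamma']$.
\end{Corollary}
\begin{Proof}
Let $J$ and $J'$ be rank-2 homotopies with slices $\Gamma^x$ and $\Gamma'^x$. For $i=0,1$, let $H_i$ be a rank-1 homotopy from the target loop of $\Gamma^i$ to the source loop of $\Gamma'^i$. Put
$$L^x(t,s)=J\big(t,1,x(1-\lambda(s))\big),\qquad L'^x(t,s)=J'\big(t,0,x\lambda(s)\big),$$
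and $Q^x=(L^x\circ_v H_0)\circ_v L'^x$. Then $Q^x$ joins the target loop of $\Gamma^x$ to the source loop of $\Gamma'^x$, and the map $(t,s,x)\mapsto Q^x(t,s)$ has rank at most 1. After replacing $x$ by $\lambda(x)$, the family $(\Gamma^x\circ_v Q^x)\circ_v\Gamma'^x$ is therefore a rank-2 homotopy. At its two ends, Lemma~\ref{fill} allows us to replace $Q^0$ by $H_0$ and $Q^1$ by $H_1$ without changing the class.
\end{Proof}

\end{document}
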